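\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,url}

\newcommand{\Hs}[1]{H^{(#1)}}
\newcommand{\srt}[1]{s_{\sf rt}^{(#1)}}
\newcommand{\sgc}[1]{s_{\sf gc}^{(#1)}}
\newcommand{\parent}{\mathit{parent}}
\newcommand{\children}{\mathit{children}}
\newcommand{\cnt}{\mathit{cnt}}
\newcommand{\rep}{\mathit{rep}}
\newcommand{\initialize}{\textsc{initialize}}
\newcommand{\addchild}{\textsc{add\_child}}
\newcommand{\deactivate}{\textsc{deactivate}}
\newcommand{\history}{\textsc{history}}
\newcommand{\cutparent}{\textsc{cut\_parent}}
\newcommand{\processqueue}{\textsc{process\_queue}}
\newcommand{\enque}{\textsc{enque}}

\title{A Short Proof for Real-Time Tree Buffers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A \emph{tree buffer} stores a growing tree so that the last $h$ nodes on the
path to any active node can be retrieved. Runtime monitors use it to report
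\emph{error traces}. Grigore and Kiefer gave an implementation that takes
constant worst-case time per update. They proved that its memory stays within a
constant factor of the peak requirement so far, and of the current requirement
if the updates are \emph{extensive}. Their proof classifies the nodes of the
tree and has six lemmas. We prove the same theorem, for the same algorithm and
with the same constant, from one short lemma about the moments at which no
deletion is pending.
\end{abstract}

\section{Introduction}

A runtime monitor that detects a bug should also say which events led to it.
When the monitor simulates a nondeterministic automaton, the candidate
explanations form a tree, and only the last $h$ steps of each surviving run are
of interest. Grigore and Kiefer~\cite{gk,gk-tr} introduced \emph{tree buffers}
to store these steps. Their main theorem says that one implementation, the
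{\sf real-time} algorithm, combines constant time per update with nearly
optimal space.

The space bound is the delicate part, because the algorithm both notices
garbage late and frees it late. For example, let $h=3$, and let the tree be the
path $0,1,\ldots,5$, of which only node~$5$ is still active. Nodes $0$, $1$
and~$2$ are useless, but the algorithm does not know it yet. It finds out when
node~$5$ hands over to a child and is deactivated. Even then it frees only one
node per update, and keeps its pending deletions in a queue.

The contribution of this paper is a short proof of the theorem. It treats the
two delays separately:
\begin{enumerate}
\item When the queue is empty, we can walk down from any stored node along
  stored edges. Within $h$ steps we meet a node that has to be stored anyway.
\item While the queue is nonempty, each update frees a node, so memory does not
  grow.
\end{enumerate}
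The second observation is already in~\cite{gk-tr}. The walk is what shortens
the proof: it makes it unnecessary to work out which nodes the algorithm will
eventually free. The complete argument is in Appendix~\ref{app-main}, and it
uses no result from~\cite{gk,gk-tr}.

\section{Tree Buffers}

Fix an integer $h\ge1$. A tree buffer represents a rooted tree in which some
nodes are \emph{active}. Its interface is as follows:
\begin{itemize}
\item $\initialize(x)$ creates an active root~$x$;
\item $\addchild(x,y)$ creates an active node~$y$ below~$x$;
\item $\deactivate(x)$ ends the activity of~$x$;
\item $\history(x)$ returns the last $h$ nodes of the path from the root
  to~$x$, or the whole path if it is shorter.
\end{itemize}
In a \emph{valid} sequence, $\initialize$ comes first and only once, and in
every later call $x$ is active and $y$ is new.\footnote{The pseudocode
in~\cite{gk} has no assertion in $\deactivate$, but it too relies on $x$ being
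active: a repeated call would corrupt a counter or touch a freed node.}
The \emph{modifying operations} are $\addchild$ and $\deactivate$. A sequence
is \emph{extensive} if each call $\deactivate(x)$ comes directly after a call
of the form $\addchild(x,y)$.

Write $p(x)$ for the parent of~$x$ in the full tree, which contains every node
ever created. For $n\ge1$ let
\[
  H_{<n}=\{\,p^i(a) : \text{$a$ is active, $0\le i<n$, and $p^i(a)$ exists}\,\}.
\]
The nodes of $H_{<h}$ are those that $\history$ can return, and we call them
\emph{needed}. A superscript $(k)$ refers to the state after $k$ modifying
operations.

We measure space by the number of nodes in memory. The benchmark of~\cite{gk}
is the space $\sgc{k}$ of an algorithm, {\sf gc}, that collects garbage after
every deactivation. All we use about it is that it keeps the needed nodes:
\begin{equation}\label{eq-gc}
  |\Hs{k}_{<h}|\le\sgc{k}.
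\end{equation}

\section{The Real-Time Algorithm}

Figure~\ref{fig-rt} shows the algorithm of Grigore and Kiefer. A node whose
depth is divisible by~$h$ is a \emph{representative}. The field $\rep(x)$ holds
the nearest representative at or above~$x$, and $\cnt(r)$ counts the active
nodes that $r$ represents. When this count reaches zero, the pointer from~$r$
to its parent is cut. The rest is reference counting with deferred deletion.

\begin{figure}[tb]\small
\begin{minipage}[t]{.49\textwidth}
\begin{verbatim}
INITIALIZE(x)
  Active := {x}
  parent(x) := nil
  children(x) := 0
  depth(x) := 0
  rep(x) := x
  cnt(x) := 1

DEACTIVATE(x)
  Active := Active - {x}
  cnt(rep(x)) -= 1
  if children(x) = 0
    ENQUE(x)
  if cnt(rep(x)) = 0
    CUT_PARENT(rep(x))
  PROCESS_QUEUE()

PROCESS_QUEUE()
  if queue is nonempty
    x := DEQUE()
    CUT_PARENT(x)
    delete x
\end{verbatim}
\end{minipage}\hfill
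\begin{minipage}[t]{.49\textwidth}
\begin{verbatim}
ADD_CHILD(x, y)
  Active := Active + {y}
  parent(y) := x
  children(x) += 1
  depth(y) := depth(x) + 1
  if depth(y) mod h = 0
    rep(y) := y
  else
    rep(y) := rep(x)
  cnt(rep(y)) += 1
  PROCESS_QUEUE()

CUT_PARENT(y)
  x := parent(y)
  if x != nil
    children(x) -= 1
    if children(x) = 0
        and x not in Active
      ENQUE(x)
  parent(y) := nil
\end{verbatim}
\end{minipage}
\caption{The {\sf real-time} algorithm of~\cite{gk}, without its assertions.
The queue starts empty, and a new node has $\children=\cnt=0$. A call
$\history(x)$ collects up to $h$ nodes by following $\parent$ fields
from~$x$.}
\label{fig-rt}
\end{figure}

Membership in $\mathit{Active}$ is a flag in each node, and the queue is a
linked list. As usual, arithmetic and the allocation or release of a node have
unit cost. Let $\srt{k}$ be the number of nodes created and not yet deleted
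after $k$ modifying operations.

\begin{theorem}\label{thm-main}
Run the {\sf real-time} algorithm on a valid sequence with $\ell$ modifying
operations, and let $0\le k\le\ell$.
\begin{itemize}
\item[(a)] Each modifying operation runs in $O(1)$ time, independently of~$h$.
\item[(b)] The space satisfies
  $\srt{k}\le2\max_{j\le k}|\Hs{j}_{<h}|\le2\max_{j\le k}\sgc{j}$.
\item[(c)] If nodes are deactivated only while they have an active child, and
  in particular if the sequence is extensive, then
  $\srt{k}\le2|\Hs{k}_{<h}|\le2\sgc{k}$.
\end{itemize}
\end{theorem}

This is the main theorem of~\cite{gk} with its constant made explicit. The
hypothesis of~(c) is slightly weaker than extensiveness. For instance, it lets
a client give children to a whole batch of nodes before deactivating any of
them.

The constant~$2$ is the best possible for this algorithm. After
$\initialize(0)$, call $\addchild(i,i+1)$ and then $\deactivate(i)$ for
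$i=0,\ldots,2h-2$. Only the root's count reaches zero, so no node is enqueued.
In the end $2h$ nodes are in memory and $h$ are needed, and at no time were
more than $h+1$ needed.

Theorem~\ref{thm-main} concerns only time and space. For completeness,
Appendix~\ref{app-safe} also checks that the algorithm does not delete too
much.

\begin{proposition}\label{prop-safe}
On a valid sequence, the {\sf real-time} algorithm answers every $\history$
query correctly and never accesses a deleted node.
\end{proposition}

\section{Conclusions, Related Work, and Future Work}

We have bounded the memory of real-time tree buffers by inspecting it at a
single moment, the last one at which the queue was empty.

The closest work is the original proof~\cite[Appendix~B.2]{gk-tr}, which is the
only other proof we know. It defines \emph{levels} and \emph{recent},
\emph{fringe} and \emph{doomed} nodes. It shows, with an induction for each
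direction, that the recent and the doomed nodes partition the tree. It then
relates this partition to $H_{<2h}$, to the nodes in memory and to the queue.
The statement of our Lemma~\ref{lem-empty} follows from those three lemmas. Our
direct proof replaces them, together with all four definitions. The three other
lemmas of~\cite{gk-tr} reduce to a few lines of counting. Their ideas are due
to Grigore and Kiefer: to compare memory with $H_{<2h}$, to bound that set by
$2|H_{<h}|$, and to offset the one node that a deactivation may remove from it
against one deletion.

Reference counting goes back to Collins~\cite{collins}, and its lazy form to
Weizenbaum~\cite{weizenbaum}. It is well known that, with objects of equal
size, lazy deletion lets memory grow only when no deletion is pending.
Boehm~\cite{boehm} studies the space cost when sizes differ. Going back to the
last time a queue was empty is the usual busy-period argument of queueing
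theory.

A version of the tree buffer code, adapted for the VerifyThis 2017 competition,
is among the examples of the CIVL verifier~\cite{civl}. A natural next step is
to check the argument given here in a proof assistant.

\appendix
\section{Proofs}

We let \texttt{delete} merely mark a node, and we call the unmarked nodes
\emph{stored}. This does not affect the execution, since
Appendix~\ref{app-safe} shows that marked nodes are never accessed.

Say that $y$ \emph{points to} the node~$x$ if $\parent(y)=x$. The pointer
of~$y$ starts as $p(y)$ and can change only to {\sf nil}, which it does before
$y$ is deleted. The code keeps $\children(x)$ equal to the number of nodes that
point to~$x$, and $\cnt(r)$ equal to the number of active nodes that $r$
represents. We read off two facts.
\begin{itemize}
\item[(A)] \emph{A node is enqueued exactly when it first is both inactive and
  without incoming pointers, so at most once.} Indeed, only $\deactivate$ and
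  $\cutparent$ can make this condition true, and each enqueues the node
  precisely when it does. The condition then stays true, because nodes are not
  reactivated and only active nodes gain children.
\item[(B)] \emph{A representative~$r$ is needed if and only if $\cnt(r)>0$. So,
  between operations, a representative that points to a node is needed.}
  Indeed, $r$ represents exactly its descendants at distance less than~$h$,
  itself included. Its count starts at~$1$, and its pointer is cut when the
  count reaches~$0$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm-main}}\label{app-main}

\begin{lemma}\label{lem-empty}
If the queue is empty after $j$ operations, then every node stored at that time
is in $\Hs{j}_{<2h}$.
\end{lemma}
\begin{proof}
We walk down from a stored node~$x_0$ until we meet a needed node. Suppose that
$x_i$ is stored and not needed. Then it is inactive. It has never been
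enqueued, as it is neither deleted nor in the queue. By~(A), some node
$x_{i+1}$ points to it, and $x_{i+1}$ is stored because its pointer is not
{\sf nil}. So the walk can continue.

If the walk reaches $x_h$, then one of $x_1,\ldots,x_h$ has depth divisible
by~$h$, and that node is needed by~(B). Hence the walk stops at a needed
node~$x_i$ with $i\le h$. Writing $x_i=p^t(a)$ with $a$ active and $t<h$, we get
$x_0=p^{i+t}(a)$ with $i+t<2h$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm-main}]
The modifying operations use neither loops nor recursion, which gives~(a).

Let $j\le k$ be the largest index such that the queue is empty after $j$
operations. It exists because the queue starts empty. Each of the operations
$j+1,\ldots,k$ ends with a call to $\processqueue$ that leaves the queue
nonempty. That call therefore found the queue nonempty, and by~(A) it deleted a
stored node. So, if $d$ of these operations are deactivations, then
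Lemma~\ref{lem-empty} gives
\begin{equation}\label{eq-count}
  \srt{k}=\srt{j}-d\le|\Hs{j}_{<2h}|-d.
\end{equation}
At all times, each node of $H_{<2h}$ is either needed or the $h$th ancestor of
a needed node. Thus
\begin{equation}\label{eq-double}
  |H_{<2h}|\le2|H_{<h}|.
\end{equation}
Together, \eqref{eq-count}, \eqref{eq-double} and~\eqref{eq-gc} give~(b).

For~(c), note that $\addchild$ removes nothing from $H_{<2h}$. Deactivating a
node~$x$ with an active child~$y$ removes at most the one node $p^{2h-1}(x)$,
because $p^i(x)=p^{i+1}(y)$ remains for $i<2h-1$. Hence
$|\Hs{j}_{<2h}|-d\le|\Hs{k}_{<2h}|$, and the same three inequalities give~(c).
\qed
\end{proof}

\subsection{Proof of Proposition~\ref{prop-safe}}\label{app-safe}

\begin{proof}
A call $\addchild(x,y)$ adds only~$y$ to $H_{<h}$, and $\deactivate$ adds
nothing. So a needed node has been needed ever since its creation.

We claim that neither $\cutparent$ nor $\enque$ is ever called on a needed
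node. Otherwise, consider the first such call. If it is $\cutparent(y)$, then
either $y$ is a representative with count~$0$, contrary to~(B), or $y$ was
enqueued before, contrary to the choice of the call. If it is $\enque(y)$, then
$y$ is inactive and needed, so it has a needed child. The pointer of that child
has not been cut, so $\children(y)>0$ and the call cannot occur.

Thus needed nodes are stored and keep their original pointers. As $\history$
visits only needed nodes, it is correct and safe. A modifying operation deletes
a node only as its last step. Before that, it accesses only the following
nodes:
\begin{itemize}
\item its arguments and their representatives, which are new or were needed
  when the operation began;
\item nodes in the queue, which are stored by~(A);
\item targets of the pointers it cuts, which by~(A) had not been enqueued
  before the cut.
\end{itemize}
All of these are stored.
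\qed
\end{proof}

\end{document}
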